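\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\FA}{\mathrm{FA}}
\DeclareMathOperator{\Der}{Der}

\title{Rank rigidity for simplices of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study groups that split as nonpositively curved Euclidean $n$--simplices of groups, with arbitrary local groups. For $n\geq3$ we show that the group contains a contracting isometry of the universal cover, unless that cover is a Euclidean building or a locally infinite complex of type $\widetilde A_n$ with linear spaces in place of projective planes. We show that the group contains an undistorted nonabelian free group unless the cover is Euclidean space, and we give a criterion for acylindrical hyperbolicity. The exceptional case does occur: we construct a $3$--dimensional example from purely inseparable field extensions.
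\end{abstract}

\maketitle

\section{Introduction}

A group $G$ \emph{splits as a nonpositively curved Euclidean $n$--simplex of groups} if it acts on a piecewise Euclidean $\CAT(0)$ simplicial complex $X$ with strict fundamental domain an $n$--simplex $\Delta$. The complex $X$ is the \emph{universal cover} of the splitting, and the stabilizers $G_\sigma$ of the faces of $\Delta$ are its \emph{local groups}. Let $F_0,\dots,F_n$ be the facets of $\Delta$ and put $q_i=[G_{F_i}:G_\Delta]$. We always assume that every $q_i\geq2$, which says that $X$ is geodesically complete. The local groups and the indices $q_i$ may be infinite, so the action need not be proper and $X$ need not be locally compact.

For $n=1$ these splittings are the amalgamated products, and for $n=2$ they are the triangles of groups of Gersten and Stallings \cite{St}. In general they are the simplest witnesses to the failure of Farb's property $\FA_n$ \cite{Farb}, and Barnhill \cite{Bar} proposed to detect that failure for Coxeter groups by simplices of special subgroups. The condition $q_i\geq2$ holds for every nontrivial splitting that is \emph{minimal} in the sense of \cite{Bar}, since in that case the facet groups generate $G$.

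Bass--Serre theory describes an amalgam in detail once the splitting is known: unless the tree is a line, there are free subgroups of hyperbolic elements. In this paper we ask what a splitting of higher dimension says about the group. When the simplex is hyperbolic, the universal cover is $\CAT(-1)$ and the methods of negative curvature apply. When it is Euclidean, the question is one of rank rigidity. The closest earlier results are the following.
\begin{enumerate}
\item (Ballmann--Brin \cite{BB1,BB2}) Rank rigidity holds for proper cocompact actions on $2$--complexes and on Euclidean $3$--complexes without boundary.
\item (Cavallucci--Lytchak--Stadler \cite{CLS1}, see also \cite{CLS2}) It holds for proper cocompact actions on locally compact, geodesically complete $\CAT(0)$ spaces.
\item (Caprace--Sageev \cite{CS}) It holds for finite-dimensional cube complexes, without properness.
\item (Cuno--Lehnert \cite{CuL}, Osajda--Przytycki \cite{OP}) There are Tits alternatives for non-spherical triangles of groups, and for actions on $\CAT(0)$ $2$--complexes with stabilizers of bounded order.
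\end{enumerate}
None of these covers a general simplex of groups of dimension at least $3$ with infinite indices. We prove rank rigidity for all of them, and we find that one more case is needed.

A \emph{linear space} is a system of points and lines in which two distinct points lie on exactly one line. We say that $X$ is \emph{of linear-space type} if $\Delta$ is a Coxeter simplex of type $\widetilde A_n$ whose facets can be numbered cyclically, following the Coxeter diagram, so that:
\begin{itemize}
\item the link of $F_i\cap F_{i+1}$ is the incidence graph of a linear space, whose lines are translates of $F_i$ and whose points are translates of $F_{i+1}$;
\item the link of every other face of codimension $2$ is a complete bipartite graph.
\end{itemize}

\begin{theorem}\label{main}
Let $G$ split as a nonpositively curved Euclidean $n$--simplex of groups with universal cover $X$, where $n\geq3$. Then one of the following holds.
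\begin{enumerate}
\item[(i)] Some element of $G$ is a contracting isometry of $X$.
\item[(ii)] $X$ is a Euclidean building.
\item[(iii)] $X$ is of linear-space type and every $q_i$ is infinite.
\end{enumerate}
\end{theorem}

In particular, the usual dichotomy between (i) and (ii) holds as soon as one index $q_i$ is finite. For free subgroups no extra case is needed, and the alternative for amalgams extends to every dimension.

\begin{theorem}\label{free}
Let $G$ split as a nonpositively curved Euclidean $n$--simplex of groups with universal cover $X$, where $n\geq2$. Then either $G$ contains a free group of rank $2$ whose orbit maps into $X$ are quasi-isometric embeddings, or $X$ is Euclidean space and $G$ acts on it as an affine Coxeter group with kernel $G_\Delta$.
\end{theorem}

The next result is an analogue of the theorem of Minasyan and Osin \cite{MO} on amalgams over weakly malnormal subgroups.

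\begin{theorem}\label{acyl}
In the setting of Theorem~\ref{main}, suppose that neither \textup{(ii)} nor \textup{(iii)} holds. If $G_\Delta\cap gG_\Delta g^{-1}$ is finite for some $g\in G$, then $G$ is acylindrically hyperbolic.
\end{theorem}

Finally, case (iii) cannot be removed.

\begin{theorem}\label{example}
There is a nonpositively curved Euclidean $3$--simplex of groups whose universal cover is neither a building nor a product, and whose fundamental group contains no contracting isometry.
\end{theorem}

We do not know whether such examples exist for $n\geq4$. Our methods use the fact that the fundamental domain is a simplex, and they say nothing about arbitrary subgroups of $G$.

The proof borrows three ideas from the locally compact theory: recurrence for the Liouville measure \cite{BB1}, functions on the unit tangent bundle defined by closed invariant sets at infinity \cite{EH}, and the closing of geodesics under the duality condition \cite[Chapter III]{Ba}. In our setting the visual boundary is not compact and duality is not available in general. We therefore work with horofunctions, and we use recurrence only for billiards in $\Delta$.

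Section 2 collects background. In Section 3 we divide the actions into two classes, which are treated in Sections 4 and 5. Theorems \ref{main}--\ref{acyl} are proved in Section 6, and Theorem~\ref{example} in Section 7.

\section{Simplices of groups}

We refer to Bridson and Haefliger \cite{BH} for $\CAT(\kappa)$ spaces and complexes of groups. Until the end of Section 6 we fix a splitting as above, with $n\geq2$.

\subsection{Chambers and links}
Regard $\Delta$ as a subset of $\RR^n$. Let $\nu_i$ be the inward unit normal of $F_i$, let $s_i\in O(n)$ be the reflection in $\nu_i^\perp$, and put $H=\langle s_0,\dots,s_n\rangle$. Any $n$ of the $\nu_i$ are linearly independent, and the linear relation among all of them has positive coefficients. This gives the following.

\begin{lemma}\label{irr}
The normals $\nu_i$ cannot be divided into two nonempty, mutually orthogonal sets. In particular, $H$ acts irreducibly on $\RR^n$.
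\end{lemma}

A \emph{chamber} is a translate of $\Delta$, and a point of $X$ is \emph{regular} if it is interior to a chamber. The stabilizer of a chamber fixes it pointwise. We use the quotient map $X\to\Delta$ to identify tangent vectors at regular points with vectors in $\RR^n$. Since every $q_i\geq2$, a billiard path in $\Delta$ that avoids the faces of codimension $2$ lifts to a geodesic in $X$. Its velocity changes by $s_i$ when it meets $F_i$.

For $J\subset\{0,\dots,n\}$ with $2\leq|J|\leq n$, let $\Sigma_J$ be the link in $X$ of the face $F_J=\bigcap_{j\in J}F_j$, and let $N_J$ be the span of $\{\nu_j:j\in J\}$. The group $G_{F_J}$ is transitive on the chambers of $\Sigma_J$, each of which is a copy of the spherical simplex
\[\Delta_J=\{v\in N_J: |v|=1,\ \langle v,\nu_j\rangle\geq0\text{ for all }j\in J\}.\]
We write $\bar\xi\in\Delta_J$ for the image of $\xi\in\Sigma_J$. We give $\Sigma_J$ its length metric, with infinite distance between components. It is $\CAT(1)$ and geodesically complete \cite[II.5]{BH}. Two points of $\Sigma_J$ are \emph{antipodes} if their distance is at least $\pi$.

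Euclidean buildings are understood in the metric sense and need not be thick.

\begin{theorem}[Charney--Lytchak \cite{ChL}]\label{CL}
The complex $X$ is a Euclidean building if and only if every $\Sigma_J$ is connected and every $1$--dimensional $\Sigma_J$ has diameter at most $\pi$.
\end{theorem}

In this case $\Delta$ is a Coxeter simplex, so $H$ is finite. Indeed, if a $1$--dimensional link has edges of length $\theta$, then a shortest cycle in it has length $2m\theta\geq2\pi$ for some integer $m$. The cycle is isometrically embedded, so $\theta=\pi/m$.

\subsection{Contracting isometries}
A geodesic line $c$ in $X$ is \emph{contracting} if there is a constant $B$ with the following property: whenever the projections of $p$ and $q$ to $c$ are at least $B$ apart, $[p,q]$ passes within $B$ of every point of $c$ between them. Equivalently, balls disjoint from $c$ have uniformly bounded projections to $c$ \cite[Section 3]{BF}. An isometry is \emph{contracting} if it is hyperbolic and has a contracting axis.

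We will use two consequences of the $\CAT(0)$ inequality. First, for $\eps<\pi/2$,
\begin{equation}\label{near}
\angle_m(p,q)\geq\pi-\eps\quad\Longrightarrow\quad d(m,[p,q])\leq d(m,p)\sin\eps .
\end{equation}
Second, $t\mapsto d(u,\gamma(t))^2-t^2$ is convex for every point $u$ and every unit speed geodesic $\gamma$.

\section{Horofunctions}

\subsection{Gradients}
Fix $o\in X$ and write $d_z=d(z,\cdot)$. The $1$--Lipschitz functions on $X$, modulo constants, form a compact space under pointwise convergence. Let $\Omega$ be the set of limits of nets $d_{z_\alpha}$ with $d(o,z_\alpha)\to\infty$. It is nonempty, compact and $G$--invariant. Its elements are convex, and it contains all Busemann functions.

\begin{lemma}\label{grad}
Suppose that $\overline B(y,\rho)$ lies in the interior of a chamber $C$. Let $f\in\Omega$, or let $f=d_z$ with $z\notin C$. Then $f$ is differentiable at $y$, its gradient is a unit vector, and
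\[0\leq f(y+w)-f(y)-\langle\nabla f(y),w\rangle\leq\frac{|w|^2}{2\rho}\qquad\text{whenever }y+w\in C.\]
The gradient depends continuously on $(f,y)$.
\end{lemma}

\begin{proof}
For $f=d_z$, let $y-\rho u$ be the point of $[y,z]$ at distance $\rho$ from $y$. Then
\[f(y+w)-f(y)\leq|w+\rho u|-\rho\leq\langle u,w\rangle+|w|^2/2\rho.\]
Since $f$ is convex, it follows that $u$ is its only subgradient at $y$. The two inequalities pass to limits, and they imply the continuity statement.
\end{proof}

For a nonempty closed $G$--invariant set $M\subset\Omega$, a regular point $y$ and a unit vector $v$, put
\[h_M(y,v)=\max_{f\in M}\,\langle\nabla f(y),v\rangle .\]
This function is continuous and depends on $y$ only through its image in $\Delta$.

\begin{prop}\label{parallel}
The function $h_M(y,v)=h_M(v)$ is independent of $y$ and invariant under $H$. If $c$ is a unit speed geodesic and $c(s)$, $c(t)$ are regular with $s<t$, then $h_M(c'(s))\leq h_M(c'(t))$.
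\end{prop}

\begin{proof}
Write $h=h_M$. Since each $f\in M$ is convex, $h(c(t),c'(t))$ is nondecreasing along every geodesic. The billiard flow in $\Delta$ is defined almost everywhere and preserves Lebesgue measure, so almost every trajectory is recurrent. Hence $h$ is constant along almost every trajectory. By continuity, $h(y+tv,v)=h(y,v)$ whenever $y$ and $y+tv$ are interior to $\Delta$.

Suppose that $\overline B(y,3\rho)$ is interior to $\Delta$ and that $|w|\leq\rho$. Choose $f\in M$ attaining $h(y,v)$, and let $\phi$ be $f$ minus its affine approximation at $y$. Then $\phi$ is convex and nonnegative on $\Delta$, so Lemma~\ref{grad} gives
\[\langle\nabla\phi(y+w+\rho v),v\rangle\geq\frac{\phi(y+w+\rho v)-\phi(y+w)}{\rho}\geq-\frac{|w|^2}{2\rho^2}.\]
Therefore
\[h(y+w,v)=h(y+w+\rho v,v)\geq h(y,v)-|w|^2/2\rho^2.\]
Exchanging the two points shows that $h(\cdot,v)$ has derivative zero, so it is constant. Finally, $h$ does not change when a recurrent trajectory is reflected in $F_i$. Thus $h(s_iv)=h(v)$ for almost all $v$, and hence for all $v$.
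\end{proof}

\subsection{Duality}

\begin{defn}
The action of $G$ is \emph{ample} if $h_M\equiv1$ for every nonempty closed invariant $M\subset\Omega$. Equivalently, for every $f\in\Omega$ and every regular $y$, the vectors $\nabla(gf)(y)$ with $g\in G$ are dense in the unit sphere.
\end{defn}

Ampleness implies the following form of the duality condition.

\begin{lemma}\label{dual}
Suppose that the action is ample. Let $p_1,m_1,p_2,m_2\in X$ and $\delta,R>0$. Then there is $g\in G$ such that $[p_1,gp_2]$ has length greater than $R$ and passes within $\delta$ of both $m_1$ and $gm_2$.
\end{lemma}

\begin{proof}
After a small perturbation, each $m_i$ is regular and different from $p_i$. Choose a net $g_\alpha$ in $G$ with $d(o,g_\alpha o)\to\infty$ such that $d_{g_\alpha o}\to f_1$ and $d_{g_\alpha^{-1}o}\to f_2$. Given $\eps>0$, choose $a_i\in G$ so that $\nabla(a_if_i)(m_i)$ makes an angle less than $\eps$ with $[m_i,p_i]$.

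Put $g=a_1g_\alpha a_2^{-1}$. The distance from $gp_2$ to $a_1g_\alpha o$ does not depend on $\alpha$, and neither does the distance from $g^{-1}p_1$ to $a_2g_\alpha^{-1}o$. By Lemma~\ref{grad}, for large $\alpha$ we have
\[\angle_{m_1}(p_1,gp_2)>\pi-2\eps,\qquad\angle_{m_2}(p_2,g^{-1}p_1)>\pi-2\eps .\]
Now take $\eps$ small and apply \eqref{near}.
\end{proof}

\section{Ample actions}

Recall that a hyperbolic element $g$ is \emph{WPD} if, for some (equivalently, any) point $y$ and every $R$, there is $N$ such that only finitely many elements of $G$ move both $g^{-N}y$ and $g^Ny$ by at most $R$. In this section we prove the following.

\begin{prop}\label{ample}
Suppose that the action is ample and that $X$ is not a building. Then $G$ contains a contracting isometry. If two chambers have finite common stabilizer, then this isometry can be chosen to be WPD.
\end{prop}

We first find a direction at a vertex along which any given flat strip can be stopped. We then stop all strips along one segment, and finally we close that segment up.

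\subsection{Blocking directions}
Let $a$ be interior to a chamber of $\Sigma_J$, and let $b$ be an antipode of $a$. A unit tangent vector $w$ at $a$ \emph{leads to $b$} if some geodesic of length $\pi$ from $a$ to $b$ starts in the direction $w$. For any $\delta>0$ such that $\exp_a(\delta w)$ is reached within the chamber, this is equivalent to $d(\exp_a(\delta w),b)\leq\pi-\delta$.

\begin{defn}
The point $a$ is \emph{blocking} if for every $w$ there is an antipode of $a$ to which $w$ does not lead.
\end{defn}

\begin{lemma}\label{uniform}
If $a$ is blocking, there is $\eps>0$ with the following property. For every $a'$ within $\eps$ of $a$ and every unit vector $w'$ at $a'$, there is an antipode of $a'$ to which no unit vector $w''$ with $|w''-w'|\leq\eps$ leads. In particular, the blocking points form an open set.
\end{lemma}

\begin{proof}
Fix $\delta$ so that $B(a,2\delta)$ lies in the chamber. By compactness there are antipodes $b_1,\dots,b_k$ of $a$ and $\mu>0$ such that every $w$ satisfies $d(\exp_a(\delta w),b_l)>\pi-\delta+\mu$ for some $l$. By geodesic completeness, $a'$ has an antipode $b_l'$ with $d(b_l,b'_l)\leq d(a,a')$. If $\eps$ is small compared with $\mu$, these antipodes have the required property.
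\end{proof}

\begin{lemma}\label{vertex}
If $X$ is not a building, then the link of some vertex contains a blocking point.
\end{lemma}

\begin{proof}
By Theorem~\ref{CL}, some $\Sigma_J$ contains points $a,b$ with $d(a,b)>\pi$. We may take $a$ interior to a chamber, and it is then blocking. So it suffices to show that if $\Sigma_J$ has a blocking point and $|J|<n$, then so does $\Sigma=\Sigma_{J\cup\{k\}}$ for some $k\notin J$.

By Lemma~\ref{irr} we can choose $k$ with $\nu_k$ not orthogonal to $N_J$. Let $C$ be a chamber of $\Sigma$, let $F$ be its facet of type $k$, and let $p$ be the opposite vertex. The link of $p$ in $\Sigma$ is $\Sigma_J$. Since $\bar p\perp N_J$, the point $p$ is not the pole of $F$. Let $C^*$ be another chamber containing $F$, with opposite vertex $p^*$. Some element of $G$ fixes $F$ and carries $C$ to $C^*$.

The blocking directions at $p$ that point into $C$ form a nonempty open set. So we can choose one whose geodesic meets $F$ at an interior point $a_0$, and not orthogonally. By symmetry, the direction of $[p^*,a_0]$ at $p^*$ is blocking too. The segments $[a_0,p]$ and $[a_0,p^*]$ are mirror images in $F$, so they are not collinear. Let $a$ be an interior point of $C$ close to $a_0$. Then $[a,p]$ and $[a,p^*]$ are straight segments in $C\cup C^*$ of length less than $\pi$. They are not collinear at $a$, and their directions at $p$ and $p^*$ are blocking. We claim that $a$ is blocking.

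Let $w$ be a unit vector at $a$. It is not collinear with at least one of the two segments, say $[a,p]$; the other case is identical. Let $\xi$ be the direction of $[p,a]$ at $p$, and let $t=d(a,p)$. For small $\delta>0$, the points $a$, $p$ and $u=\exp_a(\delta w)$ span a nondegenerate spherical triangle in $C\cup C^*$. Let $\alpha$ be its angle at $p$ and let $s=d(p,u)$. The direction of $[p,u]$ is $\exp_\xi(\alpha\hat w)$, where the unit vector $\hat w$ does not depend on $\delta$. Choose an antipode $\eta$ of $\xi$ to which $\hat w$ does not lead. Extend $[a,p]$ in the direction $\eta$ to a geodesic $[a,b]$ of length $\pi$.

Suppose that $w$ leads to $b$. The triangle $upb$ then has sides $s$, $\pi-t$ and $\pi-\delta$. Its perimeter is less than $2\pi$, because $s<t+\delta$. By the spherical law of cosines, its comparison angle at $p$ is $\pi-\alpha$. Hence $d(\exp_\xi(\alpha\hat w),\eta)\leq\pi-\alpha$, contrary to the choice of $\eta$.
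\end{proof}

\subsection{Flat strips}
For the rest of this section we assume the hypotheses of Proposition~\ref{ample}. Fix $y$ and $\rho$ with $\overline B(y,2\rho)$ interior to $\Delta$. For $z\neq y$, let $v(z)$ be the direction of $[y,z]$ at $y$, and put
\[W(z)=\{e\in\RR^n:\ |e|=1,\ e\perp v(z),\ d(z,y+\rho e)^2=d(z,y)^2+\rho^2\}.\]
If $e\in W(z)$, then the triangle with vertices $y$, $z$, $y+\rho e$ is flat \cite[II.2.9]{BH}. So $W(z')\subset W(z)$ when $z\in(y,z']$. The condition $e\in W(z)$ is also closed in $(z,e)$. Together these give:
\begin{itemize}
\item[$(*)$] If $W(z)$ misses a compact set $Q$, then so does $W(z')$ whenever $[y,z']$ passes sufficiently close to $z$.
\end{itemize}

\begin{lemma}\label{empty}
There is a point $z$ with $W(z)=\emptyset$.
\end{lemma}

\begin{proof}
Let $a$ be a blocking direction at a vertex $x$, and take $\eps$ from Lemma~\ref{uniform}. Suppose that no $W(z)$ is empty. We construct points $z_k$ and unit vectors $e_1,e_2,\dots$ such that $W(z_k)$ misses $Q_k=\bigcup_{i\leq k}\overline B(e_i,\eps)$ and $e_{k+1}\notin Q_k$. This contradicts the compactness of the unit sphere.

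Start with any $z_0\neq y$, and suppose that $z_k$ is given. Apply Lemma~\ref{dual} to $y$, $z_k$, $x$ and a point close to $x$ in the direction $a$. By $(*)$ we obtain a vertex $x'=gx$, as far from $y$ as we like, such that $W(x')$ misses $Q_k$ and the direction $a'$ of $[x',y]$ is within $\eps$ of $ga$.

Let $\beta=\arctan(\rho/d(y,x'))$. For $e\in W(x')$, the direction of $[x',y+\rho e]$ has distance $\beta$ from $a'$. Since $\beta$ is small, it equals $\exp_{a'}(\beta w(e))$ for a unit vector $w(e)$. For $e,e'\in W(x')$, the angle at $x'$ between $y+\rho e$ and $y+\rho e'$ is at most the comparison angle. In terms of chords this says
\[\sin\beta\,|w(e)-w(e')|\leq\sin\beta\,|e-e'|.\]

Pick $e_{k+1}\in W(x')$. Let $b'$ be an antipode of $a'$ to which no vector within $\eps$ of $w(e_{k+1})$ leads. Extend $[y,x']$ in the direction $b'$ to a point $z_{k+1}$. If $e\in W(z_{k+1})$, flatness gives $\angle_{x'}(y+\rho e,z_{k+1})=\pi-\beta$, so $w(e)$ leads to $b'$. Hence $|e-e_{k+1}|>\eps$, as required.
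\end{proof}

Fix $z$ with $W(z)=\emptyset$. Put $v=v(z)$ and $z^-=y-\rho v$. For $\delta>0$ define
\[U^+=\{p:[y,p]\text{ meets }B(z,\delta)\},\qquad U^-=\{q:[y,q]\text{ meets }B(z^-,\delta)\}.\]

\begin{lemma}\label{neck}
If $\delta$ is small enough, then every geodesic from $U^-$ to $U^+$ meets $\overline B(y,\rho)$.
\end{lemma}

\begin{proof}
Suppose that $[q_i,p_i]$ are counterexamples for a sequence $\delta_i\to0$. Let $m_i$ be the point of $[q_i,p_i]$ nearest to $y$, and put $e_i=v(m_i)$ and $u_i=y+\rho e_i$. We may assume that $e_i\to e$. The vector $e_i$ makes an angle at most $\pi/2$ with both $v(p_i)$ and $v(q_i)$. These converge to $v$ and $-v$, so $e\perp v$.

The convex function $d_{p_i}+d_{q_i}$ is minimal at $m_i$, and $u_i\in[y,m_i]$. Hence
\begin{equation}\label{small}
d(p_i,u_i)-d(p_i,y)\leq d(q_i,y)-d(q_i,u_i)\leq\rho\langle e_i,v(q_i)\rangle\longrightarrow0.
\end{equation}
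Choose $z_i\in[y,p_i]$ with $z_i\to z$. Put $t_i=d(y,z_i)$, $D_i=d(y,p_i)$ and $\mu_i=d(z_i,u_i)^2-t_i^2-\rho^2$. Since $e\perp v$ and $e\notin W(z)$, the numbers $\mu_i$ have a positive limit. Convexity of $d(u_i,\gamma(t))^2-t^2$ along $\gamma=[y,p_i]$ gives $d(p_i,u_i)^2\geq D_i^2+\mu_iD_i/t_i$. Therefore
\[d(p_i,u_i)-D_i\geq\frac{\mu_iD_i}{t_i(2D_i+\rho)}\geq\frac{\mu_i}{2t_i+\rho},\]
which contradicts \eqref{small}.
\end{proof}

\subsection{Closing}

\begin{proof}[Proof of Proposition~\ref{ample}]
Choose $z$ and $\delta$ as above. If two chambers have finite common stabilizer, we choose them more carefully. By Lemma~\ref{dual} and $(*)$, we can replace $z$ so that $W(z)$ is still empty and $[y,z]$ meets the interiors of both chambers in a translate of that pair. We then take $\delta$ so small that $[y,p]$ does the same for all $p\in U^+$.

By Lemma~\ref{dual} there is $g\in G$ such that $[y,gy]$ meets $B(z,\delta/3)$ and $[y,g^{-1}y]$ meets $B(z^-,\delta/3)$. We take $d(y,gy)>2\rho$ so large that every geodesic from $y$ meeting $\overline B(gy,\rho)$ meets $B(z,2\delta/3)$, and similarly for $g^{-1}y$ and $z^-$.

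\medskip\noindent\textbf{Step 1.} \emph{The element $g$ is hyperbolic.}
If $g^ky\in U^+$, then $[g^{-1}y,g^ky]$ meets $\overline B(y,\rho)$ by Lemma~\ref{neck}. So $[y,g^{k+1}y]$ meets $\overline B(gy,\rho)$, and therefore $B(z,2\delta/3)$. By induction this holds for all $k\geq1$, and
\[d(y,g^{k+1}y)\geq d(y,g^ky)+d(y,gy)-2\rho.\]
Thus $g$ has positive translation length $\tau$. By \cite{Br} it has an axis $c$.

Passing to the limit, the ray from $y$ to $c(+\infty)$ meets $\overline B(z,2\delta/3)$. In the same way, the ray to $c(-\infty)$ meets $\overline B(z^-,2\delta/3)$. By convexity there is $\lambda\in(0,1)$ such that, for all large $T$,
\begin{equation}\label{shadow}
[y,p]\text{ meets }B(c(\pm T),2\lambda T)\quad\Longrightarrow\quad p\in U^\pm .
\end{equation}
In particular $c$ meets $\overline B(y,\rho)$, and we may assume that $d(c(0),y)\leq\rho$.

\medskip\noindent\textbf{Step 2.} \emph{The axis is contracting.}
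For angles $\beta_1,\beta_2$ put
\[\Phi(\beta_1,\beta_2)=\sqrt{1+\lambda^2+2\lambda\cos\beta_1}+\sqrt{1+\lambda^2-2\lambda\cos\beta_2}.\]
We have $\Phi(\beta,\beta)>2$ for $\beta\in[\lambda,\pi/2]$. So there is $\mu>0$ such that $\Phi(\beta_1,\beta_2)>2+\mu$ whenever $\beta_1,\beta_2\in[\lambda,\pi/2]$ and $|\beta_1-\beta_2|\leq\mu$. Fix a multiple $T$ of $\tau$ for which \eqref{shadow} holds, $4\rho<\mu T$ and $\rho<\lambda T$.

Let $p$ project to $c(s)$, and for $t>s$ put $\beta(t)=\angle_{c(t)}(p,c(-\infty))$. This function is nonincreasing and at most $\pi/2$. Suppose that $s<-T$ and $\beta(T)\geq\lambda$. Then $d(p,c(T))\geq2T$, and $d(p,c(-T))\geq\lambda T$ by angle comparison. Let $a^\pm$ be the point of $[c(\pm T),p]$ at distance $\lambda T$ from $c(\pm T)$. Comparison gives $d(a^-,a^+)\leq2T$. By \eqref{shadow} and Lemma~\ref{neck}, the segment $[a^-,a^+]$ passes within $2\rho$ of $c(0)$. The $\CAT(0)$ law of cosines now gives
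\[T\,\Phi(\beta(-T),\beta(T))\leq d(a^-,c(0))+d(c(0),a^+)\leq2T+4\rho.\]
Hence $\beta(-T)-\beta(T)>\mu$.

Translating by powers of $g$, we see that $\beta$ falls below $\lambda$ within a time $L$ of $s$, where $L$ does not depend on $p$. If $s<-T-L$, then \eqref{near} shows that $[c(0),p]$ passes within $\lambda T$ of $c(-T)$, so $p\in U^-$ by \eqref{shadow}. Symmetrically, every point projecting beyond $c(T+L)$ lies in $U^+$. A geodesic between two such points passes within $2\rho$ of $c(0)$. The corresponding statement holds at every $c(k\tau)$, so $c$ is contracting.

\medskip\noindent\textbf{Step 3.} \emph{The WPD property.}
Suppose that two chambers have finite common stabilizer. The common stabilizer $S$ of $\Delta$ and $g\Delta$ fixes $[y,gy]$, so it is finite by the choice of $z$ and $\delta$. Given $R$, take $N$ so large that $\overline B(g^{\pm N}y,R)\subset U^\pm\cap gU^\pm$, and put $\gamma=[g^{-N}y,g^Ny]$. If $k\in G$ moves both ends of $\gamma$ by at most $R$, then $k\gamma$ meets the interiors of $\Delta$ and $g\Delta$, by Lemma~\ref{neck}. So $k^{-1}\Delta$ and $k^{-1}g\Delta$ are among the finitely many chambers whose interiors meet $\gamma$. Hence $k$ lies in one of finitely many cosets of $S$.
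\end{proof}

The argument of Step 3 follows Martin \cite{Ma}.

\section{Actions that are not ample}

\begin{prop}\label{notample}
Suppose that the action is not ample and that $X$ is not a building. Then $H$ is finite and some $q_i\geq3$. If $n\geq3$, then $X$ is of linear-space type and every $q_i$ is infinite.
\end{prop}

Throughout this section we assume these hypotheses, and we fix $M$ with $h=h_M\not\equiv1$. Since $h$ attains the value $1$, it is not constant.

\subsection{A finite reflection group}
Let $K\subset O(n)$ be generated by all reflections that preserve $h$. It contains $H$ by Proposition~\ref{parallel}, so it is irreducible. An infinite irreducible group generated by reflections is dense in $O(n)$ (Eaton--Perlman \cite{EP}). Hence $K$ is finite, and so is $H$.

Call a set of the form $\{u+rv:v\in N_J,\ |v|=1\}$, where $u\perp N_J$, $r>0$ and $|u|^2+r^2=1$, a \emph{$J$--sphere}. For each $J$, the function $h$ is nonconstant on some $J$--sphere, since otherwise $K$ would contain $O(N_J)$.

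Let $\xi,\eta$ be antipodes in $\Sigma_J$, both interior to chambers. There is a geodesic through an interior point of $F_J$ with incoming velocity $u-r\bar\xi$ and outgoing velocity $u+r\bar\eta$. By Proposition~\ref{parallel},
\begin{equation}\label{mono}
h(u-r\bar\xi)\leq h(u+r\bar\eta).
\end{equation}

\begin{lemma}\label{conn}
Every $\Sigma_J$ is connected.
\end{lemma}

\begin{proof}
Otherwise \eqref{mono} holds for all $\bar\xi,\bar\eta\in\Delta_J$. Every orbit of the finite group $\langle s_j:j\in J\rangle$ on the unit sphere of $N_J$ meets $\Delta_J$, namely in an orbit point nearest to a given interior point of $\Delta_J$. So on each $J$--sphere the maximum of $h$ is at most its minimum, a contradiction.
\end{proof}

\subsection{Links of dimension one}
Let $|J|=2$. Then $\Sigma_J$ is a connected bipartite graph with edges of a common length $\theta$, and the $J$--spheres are circles. The reflections of $K$ with root in $N_J$ generate a dihedral group of some order $2m_J$, and $\theta$ is a multiple of $\pi/m_J$. Call a vertex of $\Sigma_J$ \emph{remote} if some vertex has distance greater than $\pi$ from it. In a bipartite graph the largest distance between points of two given edges is attained at vertices. So $\Sigma_J$ has a remote vertex if its diameter exceeds $\pi$.

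\begin{lemma}\label{remote}
Suppose that $\Sigma_J$ has a remote vertex $\xi$, and put $m=m_J$.
\begin{enumerate}
\item[(i)] On every $J$--circle, $h$ is maximal at $u+r\bar\xi$ and minimal at angle $\pi/m$ from that point.
\item[(ii)] The number $m$ is odd, and no element of $K$ acts on $N_J$ as $-1$.
\item[(iii)] Some $j\in J$ has $q_j\geq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,\ell]\to\Sigma_J$ be a shortest path from $\xi$ to a vertex, with $\ell>\pi$. Then $\ell\geq\pi+\pi/m$. Identify $N_J$ with $\mathbb C$ so that $\bar\xi=1$ and $\overline{\gamma(t)}$ lies in the orbit of $e^{it}$ under $\langle s_j:j\in J\rangle$. For a given $J$--circle put $\psi(t)=h(u+re^{it})$. This function is even and has period $2\pi/m$.

For $0\leq s\leq t\leq\ell-\pi$, the points $\gamma(s)$ and $\gamma(t+\pi)$ are antipodes. We apply \eqref{mono} in both directions, and use continuity at the vertices, to obtain
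\begin{equation}\label{psi}
\psi(s+\pi)\leq\psi(t+\pi),\qquad\psi(t)\leq\psi(s).
\end{equation}
The second inequality shows that $\psi$ is nonincreasing on $[0,\pi/m]$, which gives (i).

Now choose the circle so that $\psi$ is not constant. By the first inequality, $\pi$ is not a period of $\psi$. So $m$ is odd, and $\psi(\pi)=\psi(\pi/m)<\psi(0)$. If $\kappa\in K$ acted on $N_J$ as $-1$, then (i) would give
\[\psi(0)=h(u+r\bar\xi)=h(\kappa u-r\bar\xi)\leq h(\kappa u+r\bar\xi)=h(u-r\bar\xi)=\psi(\pi).\]
This proves (ii).

If $q_j=2$ for both $j\in J$, then $\Sigma_J$ is a line or a circle of length greater than $2\pi$. In that case \eqref{psi} holds for all real $s\leq t$ with $t-s$ small. So $\psi$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{notample}]
By Theorem~\ref{CL} and Lemma~\ref{conn}, some $1$--dimensional link $\Sigma_J$ has a remote vertex. The first assertion follows from Lemma~\ref{remote}(iii).

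Let $n\geq3$. By Lemma~\ref{remote}(ii) we have $-1\notin K$. By the classification of finite reflection groups, $K$ has type $A_n$, $D_n$ with $n\geq5$ odd, or $E_6$. In each case $m_J=3$. In types $D_n$ and $E_6$, every root subsystem of type $A_2$ lies in one of type $D_4$, whose Weyl group contains $-1$ on its span. This is excluded by Lemma~\ref{remote}(ii). So $K$ has type $A_n$, and it acts by permuting the coordinates of $\RR^{n+1}$.

Each $\nu_i$ is a positive multiple of a root $\epsilon_a-\epsilon_b$, which we view as a directed edge on $n+1$ vertices. The positive relation among the $\nu_i$ yields a directed cycle. The cycle uses all $n+1$ edges, because any $n$ of the normals are independent. After renumbering, $\nu_i$ is a positive multiple of $\epsilon_i-\epsilon_{i+1}$, with indices modulo $n+1$. Thus $\Delta$ has type $\widetilde A_n$, and some $\kappa\in K$ satisfies $\kappa\nu_i=\nu_{i+1}$ for all $i$.

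If $i$ and $j$ are not consecutive, then $m_{\{i,j\}}=2$. So $\Sigma_{\{i,j\}}$ has diameter at most $\pi$. Its edges have length $\pi/2$, so it is complete bipartite.

Rotating or reversing the numbering if necessary, we may assume that the vertex $F_0$ of $\Sigma_{\{0,1\}}$ is remote. Apply powers of $\kappa$ to Lemma~\ref{remote}(i). On every $\{i,i+1\}$--circle, $h$ is then minimal in the direction of $F_{i+1}$. It cannot also be maximal there on all such circles, so the vertices of type $F_{i+1}$ in $\Sigma_{\{i,i+1\}}$ are not remote. The edges have length $\pi/3$, so any two of these vertices have a common neighbor. The neighbor is unique because the link is $\CAT(1)$. Thus $X$ is of linear-space type.

In the $i$th linear space, each line has $q_i$ points and each point lies on $q_{i+1}$ lines. Joining a point to the points of a line not containing it shows that $q_i\leq q_{i+1}$. Going around the cycle, we find that all the $q_i$ are equal. If they were finite, every line through the point would meet the given line. All $1$--dimensional links would then have diameter $\pi$, a contradiction.
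\end{proof}

\section{Rank rigidity and free subgroups}

We need one more source of free subgroups. In dimension $2$, geodesics perpendicular to a branching edge were used for this purpose in \cite{BB1,OP}.

\begin{lemma}\label{tree}
If $H$ is finite and some $q_i\geq3$, then $G$ contains a free group of rank $2$ that acts freely and cocompactly on an isometrically embedded tree in $X$.
\end{lemma}

\begin{proof}
The billiard flow is defined almost everywhere on $\Delta\times H\nu_i$ and preserves the finite Lebesgue measure there. Apply recurrence to the points with velocity $\nu_i$ in a thin prism over an open subset of $F_i$. We obtain a billiard path that avoids the faces of codimension $2$ and is perpendicular to $F_i$ at both ends. Lift it to a geodesic $\sigma=[p,p']$, with first chamber $C$ and last chamber $C'$.

Choose $a_0=1,a_1,a_2$ fixing $p$ so that the chambers $a_jC$ are distinct. Choose $b_0=1,b_1,b_2$ fixing $p'$ so that the chambers $b_jC'$ are distinct. Let $\Theta$ be the graph with two vertices joined by three edges, each of the same length as $\sigma$. Map the standard generators of $\pi_1\Theta$ to $a_1b_1^{-1}$ and $a_2b_2^{-1}$. There is an equivariant map from the universal cover of $\Theta$ to $X$ that sends the edges at one vertex to the segments $a_j\sigma$, and the edges at an adjacent vertex to the segments $b_j\sigma$. At each vertex these segments meet pairwise at angle $\pi$. So the map sends geodesics to local geodesics, and it is an isometric embedding.
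\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is not a building, apply Proposition~\ref{ample} or Proposition~\ref{notample}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Suppose first that $X$ is a building. If some $q_i\geq3$, then Lemma~\ref{tree} applies. If every $q_i=2$, then the $1$--dimensional links are circles of length $2\pi$. By induction, every link is a connected $\CAT(1)$ spherical manifold, and hence a round sphere. So $X$ is Euclidean space, tiled by the reflections of the Coxeter simplex $\Delta$, and we are in the second case of the theorem.

If $X$ is not a building and the action is not ample, we use Proposition~\ref{notample} and Lemma~\ref{tree}.

In the remaining case, Proposition~\ref{ample} gives a contracting element $g$. Every point of $\partial X$ has infinite orbit. Indeed, the Busemann functions of a finite orbit would form a finite invariant set $M$, and then $h_M\not\equiv1$. By Neumann's lemma, some $k\in G$ moves the two endpoints of the axis of $g$ to a disjoint pair. So $g$ and $kgk^{-1}$ are independent contracting isometries. By \cite[Section 5]{BF}, large powers of them generate a free group with quasi-isometrically embedded orbits.
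\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyl}]
By Proposition~\ref{notample} the action is ample, so Proposition~\ref{ample} gives a contracting WPD element. A group with such an element is virtually cyclic or acylindrically hyperbolic, by \cite[Theorem H]{BBF} and \cite{Os}. Theorem~\ref{free} excludes the first possibility.
\end{proof}

\section{Inseparable extensions}

We now prove Theorem~\ref{example}. The construction imitates the building of $\mathrm{SL}_4(\mathbb Q_p)$, with fields in place of lattices and the Frobenius map in place of multiplication by $p$. Semimodular lattices with a shift of this kind were studied abstractly by Hirai \cite{Hi}.

\subsection{Construction}
Let $p$ be a prime and let $\mathbb K$ be an algebraic closure of $\FF_p(t_1,\dots,t_4)$. Let $\mathcal E$ be the set of separable closures in $\mathbb K$ of the fields $\FF_p(x_1,\dots,x_4)$, where $x_1,\dots,x_4$ is a transcendence basis.

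For $E\in\mathcal E$, the fields between $E$ and $E^{1/p}$ form a semimodular lattice $\mathcal L_E$ of rank $4$, in which covering means degree $p$. Every maximal chain in $\mathcal L_E$ has the form
\[E\subset E(x_1^{1/p})\subset E(x_1^{1/p},x_2^{1/p})\subset\dots\subset E^{1/p}\]
for a $p$--basis $x_1,\dots,x_4$ of $E$. Such a $p$--basis is a separating transcendence basis. It follows that $\mathcal L_E\subset\mathcal E$, and that $\mathrm{Aut}(\mathbb K)$ is transitive on the set of all these chains.

Let $Y$ be the complex whose vertices are the classes $[E]$ under the equivalence relation generated by $E\sim E^{1/p}$, and whose simplices come from the chains $E_0\subsetneq\dots\subsetneq E_k\subsetneq E_0^{1/p}$. The vertices of each chamber are cyclically ordered, and we give the chamber the corresponding metric of type $\widetilde A_3$. Scale it so that the edges given by extensions of degree $p$ have length $1$, and direct these edges towards the larger field. The link of $[E]$ is the order complex of the proper part of $\mathcal L_E$, with the Coxeter metric of type $A_3$.

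Let $X$ be the universal cover of a component of $Y$. Its vertices have types in $\ZZ/4$ that increase by $1$ along directed edges. Let $G$ be the group of type-preserving automorphisms of $X$. By the transitivity noted above, a chamber is a strict fundamental domain for $G$. Every interval of rank $2$ in $\mathcal L_E$ is infinite, so every $q_i$ is infinite.

We use the Jacobson correspondence \cite[Section 8.16]{Ja}. Put $L=E^{1/p}$. Then $E'\mapsto\Der(L/E')$ is an order-reversing bijection from $\mathcal L_E$ onto the set of $L$--subspaces of $\Der(L)$ that are closed under brackets and $p$th powers. It takes rank to codimension.

\begin{lemma}
The complex $X$ is $\CAT(0)$, and it is neither a building nor a product.
\end{lemma}

\begin{proof}
We must show that the vertex links are $\CAT(1)$. A \emph{spindle} in a bounded poset is a cycle of distinct elements, alternately peaks and valleys, such that the two neighbors of each peak $x$ are complements in $[0,x]$ and the two neighbors of each valley $x$ are complements in $[x,1]$. Brady and McCammond \cite{BM} proved that in rank at most $4$ the link is $\CAT(1)$ if no interval contains a spindle of length less than $2\pi$.

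A lattice has no spindles with four elements, which settles the intervals of rank $3$. In rank $4$, an edge containing an element of rank $2$ has length $\omega=\arccos(1/\sqrt3)$, and the other edges have length $\pi-2\omega$. Since $\pi/4<\omega<\pi/3$, a short spindle must be a hexagon with three elements of rank $2$. The other three cannot be atoms, because two elements of rank $2$ above an atom have a join of rank $3$. So they are coatoms $P_1,P_2,P_3$, the fields $P_i\cap P_j$ have rank $2$, and $P_1\cap P_2\cap P_3=E$.

Write $\Der(L/P_i)=LD_i$. Then $\Der(L/P_i\cap P_j)=LD_i+LD_j$ is closed under brackets, and hence so is $LD_1+LD_2+LD_3$. By Jacobson's formula for the $p$th power of a sum, this subspace is also closed under $p$th powers. It has dimension at most $3$, so $P_1\cap P_2\cap P_3\neq E$. Thus there is no short spindle. (This step is an inseparable form of the Ingleton--Main lemma \cite{IM}.)

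Next, let $E'$ be an atom of $\mathcal L_E$, and let $x,y,z$ be a $p$--basis of $L$ over $E'$. The derivations $\partial_x$ and $\partial_y+x\partial_z$ have $p$th power zero, so their kernels are coatoms. Their bracket is $\partial_z$, so the two kernels meet in $E'$. In the $1$--dimensional link given by the interval $[E',L]$, these coatoms are at distance $4\pi/3$. So $X$ is not a building.

Finally, $X$ branches along every facet. A product decomposition would therefore split $\RR^n$ into two orthogonal subspaces with each $\nu_i$ in one of them, contrary to Lemma~\ref{irr}.
\end{proof}

\subsection{Absence of contracting isometries}

\begin{proof}[Proof of Theorem~\ref{example}]
It remains to show that no element of $G$ is contracting.

The fields in our component of $Y$ have a common perfect closure. Let $x$ be a transcendental element of it. For each $E$ in the component there is a least $j\in\ZZ$ with $x^{p^j}\in E$, and we put $TE=E(x^{p^{j-1}})$. The operation $T$ commutes with the Frobenius map, and $T^kE=E(x^{p^{j-k}})$.

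The edge path $[E],[TE],[T^2E],\dots$ is a local geodesic. Indeed, its two directions at $[TE]$ are the atom $T^2E$ and the coatom $E^{1/p}$ of $\mathcal L_{TE}$, and $T^2E\not\subset E^{1/p}$. The Jacobson correspondence gives a $1$--Lipschitz map from the link to a spherical building of type $A_3$, under which these two directions become opposite vertices.

If $E\subset E'$ has degree $p$, then so does $TE\subset TE'$. Either $E'=TE$, or $TE'\subset E^{1/p}$ and the four fields span two triangles. It follows that the lifts to $X$ of all these paths are asymptotic rays. Call their endpoint $\xi_x$. Every directed edge leaving a given vertex begins such a ray for some $x$, so there are infinitely many points $\xi_x$.

For vertices $a,b$ of $X$, let $\vec d(a,b)$ be the least number of edges in a directed path from $a$ to $b$. This function is $G$--invariant, satisfies the triangle inequality, and is bounded by a linear function of $d(a,b)$. If $b$ lies $k$ edges beyond $a$ on one of our rays, then
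\begin{equation}\label{asym}
\vec d(a,b)\leq k,\qquad\vec d(b,a)\geq3k.
\end{equation}
For the second inequality, a directed path with $m$ edges from $[T^kE]$ to $[E]$ gives an inclusion $T^kE\subset E^{1/p^s}$ with $k+m=4s$. The minimality of $j$ forces $s\geq k$.

Suppose that $g\in G$ is contracting, with axis $c$ and translation length $\tau$. Choose $\xi_x\neq c(\pm\infty)$ and a vertex $o$. The ray from $o$ to $\xi_x$ has bounded projection to $c$, since otherwise it would be asymptotic to $c$. So there is a constant $B'$ such that, for every $k\in\ZZ$, the ray from $g^ko$ to $\xi_x$ passes within $B'$ of $o$. Apply \eqref{asym} to the rays from $g^ko$ and from $g^{-k}o$. As $k\to+\infty$, we obtain
\[3k\tau-O(1)\leq\vec d(o,g^ko)=\vec d(g^{-k}o,o)\leq k\tau+O(1),\]
a contradiction.
\end{proof}

\end{document}
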